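# The Capacity of Sliding Window Adversarial Channels Is Uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an unconstrained arbitrarily varying channel (AVC) with an oblivious jammer, a linear program decides whether reliable communication is possible. Dey, Jaggi, Langberg, Sarwate and Zhang left open the corresponding criterion when the transmitter and jammer must satisfy constraints in every sliding window. We show that no computable criterion exists. From a Turing machine we construct a finite memoryless AVC with rational parameters. Its windowed capacity is within a constant of the noiseless capacity if the machine halts, and is zero otherwise. This holds for every constant jamming window of length at least two, for growing windows of every aspect in $(0,1)$, and for ordinary power constraints on windows of lengths four and three. For power constraints on constant windows, the randomized coding capacity is computable, and positivity of the capacity is equivalent to the halting problem.

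## I. Introduction

In an arbitrarily varying channel, Alice sends a codeword to Bob while a jammer, James, selects the channel states. James is *oblivious* if he knows the code but does not see the transmission. This is the best understood adversarial model [2]. Without constraints, its capacity vanishes exactly when the channel is *symmetrizable*, meaning that James can pose as a second copy of Alice [3], [4]. Symmetrizability is a finite system of linear equations and inequalities. Csiszár and Narayan [4] extended the theory to power constraints on the whole block.

Dey, Jaggi, Langberg, Sarwate and Zhang [1] imposed the constraints on every window of $w_x$ consecutive inputs and $w_s$ consecutive states. For window lengths between $\omega(\log n)$ and $o(n)$, they gave sufficient conditions for the capacity to equal the list decoding capacity of the windowless AVC. They left open a necessary and sufficient condition for positive capacity, and they proposed constant windows for separate study.

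We show that in both regimes the answer cannot be a formula or condition that an algorithm can evaluate. Theorem 1 treats every constant $w_s\ge2$, with Alice unconstrained. Theorem 2 treats growing windows with $w_s/w_x\to\alpha$, for any $\alpha\in(0,1)$. There the capacity equals either zero or the list decoding capacity, and it is undecidable which. Theorem 3 needs only one power constraint for each party. Proposition 1 shows that the difficulty lies entirely in symmetrizability.

Earlier uncomputability results have different sources. Boche, Schaefer and Poor [8] showed that symmetrizability is undecidable when the transition probabilities are arbitrary computable reals. That obstruction disappears for rational channels, where the question is a linear program (see also [9]). Elkouss and Pérez-García [10] and Agarwal [11] embedded probabilistic automata in channels with memory. Fijalkow, Kiefer and Shirmohammadi [12] proved undecidable a problem of matching output laws of Markov decision processes. Our channel laws are memoryless and rational, and in Theorems 1 and 2 they are deterministic.

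James's strategy in our construction adapts the parity boxes of no-signalling theory [13], [14]. Our codes use Ahlswede's elimination technique [5], with a key of constant size as in [3].

## II. Channel Model

Logarithms are to base 2, $[n]=\{1,\dots,n\}$, and $\Delta(\mathcal Z)$ is the set of distributions on $\mathcal Z$.

An AVC $\mathcal A=(W,\Gamma,\Lambda)$ consists of a memoryless channel $W(y|x,s)$ on finite alphabets and convex sets $\Gamma\subseteq\Delta(\mathcal X)$ and $\Lambda\subseteq\Delta(\mathcal S)$. A *windowed AVC* also has window lengths $w_x(n)$ and $w_s(n)$. An input word is *admissible* if every $w_x$ consecutive letters have type in $\Gamma$. A state word is admissible if every $w_s$ consecutive letters have type in $\Lambda$.

A *power constraint* gives each letter a nonnegative rational cost and bounds the total cost of each window. We assume that a window of cheapest letters meets the bound.

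Alice encodes her message into an admissible word, possibly using private randomness. James chooses an admissible state word without seeing her codeword. The capacity $C_{\rm win}$ is the supremum of rates achievable with vanishing error. Our achievability results hold for maximal error and our converses for average error, so either criterion may be used.

**Relationship to other AVC models.** We write $C_{\rm ran}$ for the windowed capacity when Alice and Bob share randomness unknown to James. The list decoding capacity of the windowless AVC [1], [7] is
$$C_{\rm list}(\mathcal A)=\max_{P\in\Gamma}\min_{Q\in\Lambda}I(\mathbf x;\mathbf y).$$
The *block channel* $V_n$ is $W^{\otimes n}$ restricted to admissible inputs and states of length $n$, regarded as a finite unconstrained AVC.

**Definition 1.** A finite unconstrained AVC $V$ is *symmetrizable* if some kernel $U$ from inputs to states satisfies
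$$\sum_sU(s|x')V(y|x,s)=\sum_sU(s|x)V(y|x',s)\qquad\text{for all }x,x',y.\tag{1}$$

**Fact 1** ([4], [5], [6]). *The randomized coding capacity of a finite unconstrained AVC is $\max_P\min_QI(\mathbf x;\mathbf y)$. If the AVC is not symmetrizable, this number is positive. It is then also the capacity of deterministic codes under average error, and of stochastic encoders under maximal error.*

**Lemma 1** ([3]). *If $V_n$ is symmetrizable for all large $n$, then $C_{\rm win}=0$.*

*Proof.* James encodes a uniform message of his own and applies $U$ to the codeword. The output law is symmetric in his message and Alice's. With at least two messages, these differ with probability at least $1/2$, and Bob then errs with probability at least $1/2$. ∎

## III. Main Results and Motivating Example

Throughout, $M$ is a Turing machine started on a blank tape. To *compute* an AVC means to output a rational matrix $W$ and finite lists of rational linear inequalities for $\Gamma$ and $\Lambda$. Put
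$$C^*=\log|\mathcal X|-1+1/|\mathcal X|.$$

**Theorem 1** (constant windows). *Fix $w\ge2$. From $M$ one can compute an AVC with $W$ deterministic and $\Gamma=\Delta(\mathcal X)$ such that, for $w_s=w$, we have $C_{\rm win}\ge C^*$ if $M$ halts and $C_{\rm win}=0$ otherwise.*

**Theorem 2** (growing windows). *Fix $\alpha\in(0,1)$. From $M$ one can compute an AVC $\mathcal A$ with $W$ deterministic, with $\Gamma$ and $\Lambda$ of nonempty interior, and with $C_{\rm list}(\mathcal A)=C^*$, that has the following property. Whenever $w_s\to\infty$, $w_x=o(n)$ and $w_s/w_x\to\alpha$,*
$$C_{\rm win}=\begin{cases}C_{\rm list}(\mathcal A)&\text{if $M$ halts},\\ 0&\text{otherwise.}\end{cases}$$

**Theorem 3** (power constraints). *Let $w_x=4$ and $w_s=3$. From $M$ one can compute an AVC with one power constraint for each party such that $C_{\rm win}\ge\log|\mathcal X|-3$ if $M$ halts and $C_{\rm win}=0$ otherwise.*

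Adding unused tape symbols to $M$ makes $|\mathcal X|$ as large as we like. This gives the following consequence.

**Corollary 1.** *In each of these three settings, no algorithm decides whether $C_{\rm win}>0$, and no algorithm approximates $C_{\rm win}$ within any fixed additive constant.*

The next statement follows from the classical theory and locates the difficulty.

**Proposition 1.** *For rational $W$, constant windows and power constraints, $C_{\rm ran}$ is computable to any precision. If $V_k$ is symmetrizable for every $k\ge\max\{w_x,w_s\}$, then $C_{\rm win}=0$. Otherwise $C_{\rm win}=C_{\rm ran}>0$.*

Each $V_k$ can be tested by a linear program, so in this setting positivity is recursively enumerable. By Theorem 3, it is equivalent to the halting problem.

**Remark 1.** In Theorems 1 and 3, slightly relaxing the constraints does not change the admissible words. Theorem 2 uses constraints that hold with equality, and we do not claim that it survives a perturbation of $\Lambda$. We do not settle growing windows with $\alpha\ge1$, or growing windows with power constraints.

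### A. Case study: A jammer who must respect parities

All three proofs use the following channel. For now, James is restricted by a list of forbidden words instead of by windows.

**• Computations.** We may assume that $M$ is deterministic, has one tape, never leaves the left end of the tape, and makes at least two steps. A *configuration* is a word over a finite alphabet $\Sigma$. It consists of an end marker $\triangleright$, used nowhere else, followed by one or more tape cells, exactly one of which is annotated with the machine state.

Write $u\vdash v$ if $|u|=|v|$ and one step takes $u$ to $v$. A configuration has no successor if it is halting or if the head would leave the word. There is one blank *initial* configuration of each length, and $M$ halts if and only if some initial configuration reaches a halting one. With two new symbols $\#$ and $*$, put
$$\langle u\rangle=\#\,{*}\,u\,{*}\,\#.$$

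**• The core channel.** A *core letter* is a triple $a=(r,z^+,z^-)$ with $r\in\mathbb Z_3$ and $z^\pm\in\Sigma\cup\{*,\#\}$. A word of core letters thus has an upper track $z^+$ and a lower track $z^-$. We say that $a'$ *follows* $a$ if $r(a')=r(a)+1$ and $z^+(a')=z^-(a)$. Two letters cannot follow each other in both directions.

A *core state* is a triple $\theta=(a',b^+,b^-)$, consisting of a core letter $a'$, called its *label*, and two bits. On input $a$, the channel outputs the unordered set $\{a,a'\}$ and
$$\operatorname{bit}(a,\theta)=\begin{cases}b^+&\text{if $a'$ follows $a$},\\ b^-&\text{if $a$ follows $a'$},\\ 0&\text{otherwise.}\end{cases}$$

**• Forbidden words.** Consider a word of core states whose labels have upper track $\langle u\rangle$ and lower track $\langle v\rangle$, where $u\vdash v$. Let $\pi^\pm$ be the sum modulo 2 of its bits $b^\pm$. The word is *forbidden* if it violates at least one of the conditions
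$$\pi^+=\pi^-,\qquad \pi^+=1\text{ if $u$ is initial},\qquad \pi^-=0\text{ if $v$ is halting}.\tag{2}$$
No other word is forbidden. The relation $\vdash$ can be checked letter by letter with finite memory. Hence the set $\mathcal F$ of forbidden words is a regular language, and we can compute a deterministic automaton for it. Its words have length at least 6.

**• Why halting matters.** To symmetrize the channel, James must use as labels the word he is imitating. Equation (1) then makes his lower parity for one step of $M$ agree in law with his upper parity for the next step. A halting computation therefore carries the value 1 to the value 0, which is impossible.

If $M$ does not halt, the parities can be chosen consistently. James must still satisfy (1) for all pairs of inputs, including malformed ones. He does so by secret-sharing each parity among the letters that determine it.

## IV. From Halting to Symmetrizability

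### A. Machines that halt

Suppose that $u_0\vdash u_1\vdash\dots\vdash u_T$ leads from an initial to a halting configuration, with $T\ge2$. After adding a blank cell if necessary, $m=|u_0|+4$ is odd. For $t\in[T]$, let the *row* $a^t=(a^t_1,\dots,a^t_m)$ have upper track $\langle u_{t-1}\rangle$, lower track $\langle u_t\rangle$, and $r\equiv t$ at every position.

The *test channel* is a finite AVC with inputs $t\in[T]$ and two kinds of states.

- A word of $m$ core states that is not in $\mathcal F$. The output is that of the core channel on input $a^t$.
- An alarm $j\in[m]$. The output is $(\text{alarm},j,a^t_j)$.

**Lemma 2.** *The test channel is not symmetrizable.*

*Proof.* Suppose that $U$ satisfies (1), and let $|t-t'|=1$. Input $t'$ with a state drawn from $U(\cdot|t)$ gives the same output law as input $t$ with a state drawn from $U(\cdot|t')$. In the second experiment, every alarm at $j$ shows $a^t_j$, and every set output at position $j$ contains $a^t_j$. Since $a^t_j\ne a^{t'}_j$ for all $j$, a state drawn from $U(\cdot|t)$ is almost surely not an alarm and has label $a^t$.

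Its parities $\pi_t^\pm$ therefore satisfy (2). Every letter of $a^{t+1}$ follows the corresponding letter of $a^t$. So (1), applied to $t$ and $t+1$, shows that $\pi^+_{t+1}$ and $\pi^-_t$ have the same law. Starting from $\pi_1^+=1$, induction gives $\pi_T^-=1$, contradicting (2). ∎

### B. Machines that do not halt

The next lemma is the secret-sharing step. Shares for overlapping stretches of a word must be consistent, which is the reason for the two delimiters.

**Lemma 3.** *Let $\chi$ be any function from words over $\Sigma$ to $\mathbb F_2$. There are distributions $\mu_z$ on $\mathbb F_2^n$, indexed by $z\in(\Sigma\cup\{*,\#\})^n$, with two properties.*

1. *If $\langle u\rangle$ occurs as a contiguous subword of $z$, where $u$ is a word over $\Sigma$ with $|u|\ge2$, then the bits at its positions sum to $\chi(u)$ almost surely.*
2. *If $z$ and $z'$ agree on $I\subseteq[n]$, then $\mu_z$ and $\mu_{z'}$ have the same marginal on $I$.*

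*Proof.* A *segment* of $z$ is an interval $[i,j]$ spelling ${*}u{*}$, where $u$ is a word over $\Sigma$ with $|u|\ge2$. Call it *closed* if
$$(z_{i-1}=\#\ \text{ or }\ z_{i-2}=*)\qquad\text{and}\qquad(z_{j+1}=\#\ \text{ or }\ z_{j+2}=*).$$
A condition on a position outside $[n]$ counts as false.

Two distinct segments can meet only in an endpoint. If they do, the left one is followed by two letters of $\Sigma$ and is not closed. Hence closed segments are pairwise disjoint.

Draw independent uniform bits $\xi_1,\dots,\xi_n$. Given these, choose the bits $b_i$ as follows, independently for different closed segments and for the remaining positions.

- If $z_i=\#$, put $b_i=\xi_i$.
- On a closed segment $[i,j]$ spelling ${*}u{*}$, choose the bits uniformly subject to
 $$b_i+\dots+b_j=\chi(u)+\xi_{i-1}+\xi_{j+1}.$$
- At every other position, choose a uniform bit.

This defines $\mu_z$, and property 1 is immediate.

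For property 2, it suffices to show that the Fourier coefficient
$$\hat\mu_z(J)=\mathbb E\,(-1)^{\sum_{i\in J}b_i}$$
depends only on the restriction of $z$ to $J$. Conditioning on $\xi$ shows that it vanishes unless $J$ is a union of closed segments and $\#$-positions. In that case, list the $\#$-positions in $J$, together with the indices $i-1$ and $j+1$ for each closed segment $[i,j]\subseteq J$. The coefficient vanishes unless every index occurs an even number of times in this list. If every index does, the coefficient is $(-1)^{\sum\chi(u)}$, with the sum taken over those segments.

Suppose that $\hat\mu_z(J)\ne0$ and that $z'$ agrees with $z$ on $J$. Each of these intervals $[i,j]$ is also a segment of $z'$. The index $j+1$ occurs a second time in the list. So either $j+1\in J$ carries $\#$, or another segment inside $J$ begins at $j+2$. In both cases, the right-hand closure condition holds in $z'$. The left-hand condition holds for the same reason.

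Thus $J$ has the same decomposition in $z'$, and $\hat\mu_{z'}(J)=\hat\mu_z(J)$. Exchanging $z$ and $z'$ shows that the coefficients agree whenever either is nonzero. ∎

**Lemma 4.** *Suppose that $M$ does not halt. To each word $a$ of $n$ core letters one can assign a random word $\theta(a)$ of core states, with label $a$, such that:*

1. *no contiguous subword of $\theta(a)$, read in either direction, lies in $\mathcal F$;*
2. *for all words $a,a'$, the vectors $(\operatorname{bit}(a_i,\theta_i(a')))_i$ and $(\operatorname{bit}(a'_i,\theta_i(a)))_i$ have the same law.*

*Proof.* Put $\chi(u)=1$ if $u$ or its reversal is a configuration from which no halting configuration can be reached. Put $\chi(u)=0$ otherwise. The end marker ensures that the reversal of a configuration is never a configuration. Hence $\chi$ is 1 on initial configurations and 0 on halting ones, and $\chi(u)=\chi(v)$ when $u\vdash v$.

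Draw the upper and lower bits of $\theta(a)$ independently, applying Lemma 3 to the upper and lower tracks. Since $\chi$ is invariant under reversal, property 1 follows.

Let $I$ be the set of positions where $a'_i$ follows $a_i$, and $J$ the set where $a_i$ follows $a'_i$. These sets are disjoint, and both vectors in property 2 vanish elsewhere. On $I$, the first vector consists of upper bits of $\theta(a')$ and the second of lower bits of $\theta(a)$. The two tracks involved agree on $I$, so these restrictions have the same law by Lemma 3. The same holds on $J$ with the tracks exchanged. In each vector, the restrictions to $I$ and $J$ are independent. ∎

### C. Local certificates

A window constraint sees only types, so it cannot tell left from right. We therefore express avoidance of $\mathcal F$ by a symmetric relation between states.

Let the automaton for $\mathcal F$ have initial state $q_0$ and transition function $\delta$. A *certified state* is a triple $\sigma=(\theta,\kappa,L)$. Here $\theta$ is a core state, $\kappa\in\mathbb Z_3$ is a *counter*, and $L$ is a set of automaton states such that $q_0\in L$ and $\delta(L,\theta)$ contains no accepting state. The choice $L=\{q_0\}$ is always allowed.

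Two certified states *conflict* if, in one of their two orders,
$$\kappa'=\kappa+1\qquad\text{and}\qquad\delta(L,\theta)\not\subseteq L'.$$
Otherwise they are *compatible*. Every certified state is compatible with itself. A *token* is a set of one or two compatible certified states, and $\mathcal E$ is the set of tokens.

**Lemma 5.**

1. *If $\sigma_1,\dots,\sigma_m$ have counters $\kappa_j\equiv j$ and consecutive ones are compatible, then $\theta_1\cdots\theta_m\notin\mathcal F$.*
2. *Let the vertices $i$ of a graph carry pairs $(\theta_i,\kappa_i)$. Call a walk ascending if the counter increases by one at each step. If no ascending walk spells a word of $\mathcal F$, there are sets $L_i$ that make all the $(\theta_i,\kappa_i,L_i)$ certified and all adjacent ones compatible.*

*Proof.* For part 1, induction shows that the automaton is in a state of $\delta(L_j,\theta_j)$ after reading $j$ letters.

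For part 2, let $L_i$ consist of the states reached from $q_0$ by reading $\theta_{i_1}\cdots\theta_{i_k}$, over all ascending walks $i_1,\dots,i_k,i$ with $k\ge0$. Then $q_0\in L_i$, and by hypothesis $\delta(L_i,\theta_i)$ has no accepting state. Extending a walk along an ascending edge gives the required inclusion. ∎

An ascending walk never immediately retraces an edge. On a path graph it therefore spells a contiguous subword, read in one of the two directions.

### D. Tools common to the three proofs

In each construction, an input letter is a triple $x=(a,\kappa,c)$ of a core letter, a counter and a *control letter*. Each state $s$ includes a certified state $(\theta,\kappa',L)$ and a control letter $c'$. Its label is $\lambda(s)=(a',\kappa',c')\in\mathcal X$, where $a'$ is the label of $\theta$. The output consists of
$$\{x,\lambda(s)\},\qquad \operatorname{bit}(a,\theta),\qquad\text{and one extra bit.}$$
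In Theorems 1 and 2, certain states are called *live*, and the extra bit tells Bob whether $s$ is live. The next two lemmas concern such channels, with $w=w_s$.

**Lemma 6.** *Suppose that $M$ does not halt. Given $x'\in\mathcal X^n$, James can draw certified states $\sigma_1,\dots,\sigma_n$, with the core labels and counters of $x'$, such that $\sigma_i$ and $\sigma_{i+w}$ are always compatible. If he completes them to states with label $x'$ and a fixed set of live positions, the resulting kernel satisfies (1).*

*Proof.* Apply Lemma 4 independently to each residue class modulo $w$. Then apply Lemma 5(2) to the path formed by each class. The output sets $\{x_i,x_i'\}$ are symmetric in $x$ and $x'$, the extra bits are fixed, and the core bits have a symmetric law by Lemma 4. ∎

Alice and Bob *emulate* an AVC if Bob can compute its output, under a state determined by James's state word alone. To send row $t$, Alice sends $m$ blocks of length $w$. Throughout block $j$ she uses the core letter $a^t_j$ and the counter $j\bmod3$. Her control letters follow a public schedule.

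**Lemma 7.** *Suppose that the following holds for every admissible state word whose control letters follow the schedule. The first block contains a live position, and if $i$ is the first such position, then consecutive terms of $\sigma_i,\sigma_{i+w},\dots,\sigma_{i+(m-1)w}$ are compatible. Then this scheme emulates the test channel.*

*Proof.* Call block $j$ *honest* if James's labels there have the scheduled counters and control letters, and all have the same core letter. Bob detects a dishonest block and learns $a^t_j$ from it:

- If a label departs from the schedule, only Alice's letter in that output set follows it.
- If the core label varies, Bob sees two different sets of core letters, and their intersection is $\{a^t_j\}$.

He reports an alarm for the first dishonest block. If all blocks are honest, he keeps the core outputs at positions $i,i+w,\dots,i+(m-1)w$. By Lemma 5(1), the core states there form a word outside $\mathcal F$. ∎

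**Lemma 8.** *Suppose that Alice and Bob can emulate a fixed non-symmetrizable AVC with $o(n)$ channel uses per emulation. Fix $\mathcal B\subseteq\mathcal X^\ell$ such that a uniform element of $\mathcal B$ differs from each fixed word in at most $\rho\ell$ places on average. Suppose that any fixed number of emulations, followed by blocks from $\mathcal B$, is admissible for large $n$. Then*
$$C_{\rm win}\ge\ell^{-1}\log|\mathcal B|-\rho.$$

*Proof.* Fix a positive rate $R$ below this bound, and fix $\eta>0$.

For a length $k$ divisible by $\ell$, draw $\lceil2^{kR}\rceil$ codewords with independent uniform blocks from $\mathcal B$. Bob looks for the unique codeword whose letters all lie in the output sets.

Fix a message and a label word. By Hoeffding's inequality, except with exponentially small probability, at most $(\rho+\eta')k$ output sets have two elements. At most $2^{(\rho+\eta')k}$ words then fit the output. For small $\eta'$, the error probability is thus at most $2^{-\beta k}$, where $\beta>0$ does not depend on the message or labels.

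Among $N$ independent codes, more than $\eta N$ fail with probability at most $2^{N-\beta\eta Nk}$. There are at most $|\mathcal X|^{2k}$ pairs of a message and a label word. Choose a constant $N>2\log|\mathcal X|/(\beta\eta)$. For large $k$, there are then $N$ codes of which at most $\eta N$ fail on any such pair.

**Phase-I (key).** Alice draws a uniform key in $[N]$. By Fact 1, a constant number of emulations conveys it with error at most $\eta$.

**Phase-II (message).** She uses the code indexed by the key on the remaining $n-o(n)$ positions, padding the end with a prefix of a fixed block.

James's states are independent of the key, so every message has error probability at most $2\eta$. ∎

## V. Proof of Theorem 1

There is a single control letter. A state is a certified state together with a *role*, which is "live", "blank", or a token $e\in\mathcal E$. Let $\Lambda$ consist of the distributions $Q$ satisfying
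$$Q(\text{live})=Q(\text{role}\in\mathcal E)=1/w$$
and, for every certified state $\sigma$,
$$Q(\text{live with certified state }\sigma)\le Q(\text{role is a token containing }\sigma).$$
In words, every window has exactly one live position and exactly one token, and the token contains the live certified state.

### A. Theorem 1: Achievability

Suppose that $M$ halts. If position $i$ is live, so is $i+w$. The unique token between them belongs to both windows $[i,i+w-1]$ and $[i+1,i+w]$. It therefore contains both $\sigma_i$ and $\sigma_{i+w}$, so these are compatible.

By Lemmas 7 and 2, Alice and Bob can emulate a non-symmetrizable AVC. Lemma 8, with $\mathcal B=\mathcal X$ and $\rho=1-1/|\mathcal X|$, gives $C_{\rm win}\ge C^*$.

### B. Theorem 1: Converse

Suppose that $M$ does not halt. James draws certified states by Lemma 6 and makes every position $i\equiv1\pmod w$ live. At position $i+1$ he places the token $\{\sigma_i,\sigma_{i+w}\}$, or $\{\sigma_i\}$ if $i+w>n$. All other positions are blank.

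Each window contains one live position $i$ and one token, located at $i+1$ or $i+1-w$. Either token contains $\sigma_i$. The state word is therefore admissible, and Lemma 1 gives $C_{\rm win}=0$. ∎

## VI. Proof of Theorem 2

Now $\Lambda$ cannot depend on $w=w_s$. We pass tokens along by a different mechanism: if two consecutive windows both have sum zero, the entries entering and leaving are equal.

Choose rationals $\varepsilon\in(0,1)$ and $\gamma$, and integers $K$ and $D$, such that
$$\alpha(1+\varepsilon)<\gamma<\min\{1,2\alpha\},\qquad (K-2)\alpha>1,\qquad D\ge4/\varepsilon.$$
The control letters are the sets $\{k\}$ and $\{k-1,k\}$ for $k\in\mathbb Z_K$, together with one or more copies of the empty set, called *idle* letters. A letter is *$k$-active* if $k\in c$. Use enough idle letters that fewer than a fraction $\gamma$ of all letters are $k$-active, and put
$$\Gamma=\{P:\ P(k\in c)\le\gamma\ \text{ for all }k\}.$$

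Besides $\sigma$ and $c$, a state holds vectors $f_k\in\mathbb Z^{\mathcal E}$ for $k\in\mathbb Z_K$. There are two kinds of state.

- In a *live* state, each $f_k$ is the unit vector of some token containing $\sigma$.
- In a *filler* state, all entries of the $f_k$ lie in $\{-D,\dots,0\}$.

Let $\Lambda$ consist of the distributions $Q$ satisfying
$$Q(\text{filler})\le\varepsilon/2,\qquad |\mathbb E_Qf_k(e)|\le D\,Q(k\notin c)\quad\text{for all }k,e.\tag{3}$$
Call a window of length $w$ *$k$-tight* if all its labels are $k$-active. By (3), the vectors $f_k$ sum to zero over a $k$-tight window.

**The list decoding capacity.** For the uniform input, which lies in the interior of $\Gamma$, and for any $Q$, the output set has two elements with probability $1-1/|\mathcal X|$. Thus $I(\mathbf x;\mathbf y)\ge C^*$.

Conversely, draw a uniform label and uniform core bits, and take $L=\{q_0\}$. With probability $D/(D+1)$, make the state live with every $f_k$ equal to the unit vector of $\{\sigma\}$. Otherwise make it a filler with every $f_k$ equal to $-D$ times that vector. This distribution satisfies (3) strictly, so $\Lambda$ has nonempty interior.

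Under this distribution, the two output bits carry no information beyond the output set. The channel is thus equivalent to $x\mapsto\{x,x'\}$ with $x'$ uniform, whose capacity is $C^*$ by symmetry. Hence $C_{\rm list}(\mathcal A)=C^*$.

Below, $n$ is sufficiently large.

### A. Theorem 2: Achievability

Suppose that $M$ halts, and let $h=\lceil\varepsilon w\rceil$. In block $j$ of an emulation, schedule the control letter $\{j-1,j\}$ on the first $h$ positions and $\{j\}$ on the rest, with indices modulo $K$. Follow each emulation by $w_x$ idle letters.

Every run of $k$-active letters has length at most $w+h\le\gamma w_x$. Two such runs are separated by at least $\min\{(K-2)w,w_x\}=w_x$ positions. The schedule is therefore admissible.

Suppose that James's control letters follow the schedule. The first block has fewer than $h$ fillers, so its first live position $i$ is among its first $h$ positions. Put $i_j=i+(j-1)w$. For $j<m$, the windows $[i_j,i_{j+1}-1]$ and $[i_j+1,i_{j+1}]$ are both $j$-tight. Subtracting their sums shows that $f_j$ takes the same value at $i_j$ and $i_{j+1}$.

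Fillers have no positive entries. By induction, every $i_j$ is live, and $\sigma_{i_j}$ and $\sigma_{i_{j+1}}$ lie in a common token. So Lemma 7 applies.

Let $\mathcal B$ be the set of words of uniform type and length $\ell$, where $|\mathcal X|$ divides $\ell$. Concatenations of these words are admissible, because $w_x\to\infty$ and the uniform distribution is interior to $\Gamma$. Apply Lemma 8 with $\rho=1-1/|\mathcal X|$, and let $\ell\to\infty$. This gives $C_{\rm win}\ge C^*$.

### B. Theorem 2: Converse

**The groups.** Partition $[w]$ into consecutive *groups* of size $D$, the last possibly shorter, and repeat the partition with period $w$. James makes the last position of each group a filler and all other positions live. Every window then has $\lceil w/D\rceil\le\varepsilon w/2$ fillers. At a filler, he sets each $f_k$ to minus the sum of the $f_k$ at the live positions of its group.

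Write $f_k^{(i)}$ for the vector at position $i$. Consider a window starting at $p$, and let $g$ be the start of the group containing $p$. The interval $[g,g+w-1]$ is a union of whole groups, so
$$\sum_{i=p}^{p+w-1}f_k^{(i)}=\sum_{i=g}^{p-1}\bigl(f_k^{(i+w)}-f_k^{(i)}\bigr).\tag{4}$$
The right side has fewer than $D$ terms and involves only live positions. Its entries are therefore at most $D$ in absolute value. So (3) holds for the index $k$ on every window that is not $k$-tight.

**If $M$ does not halt.** Given an admissible $x'$, James draws certified states by Lemma 6 and uses $x'$ as his label. Say that live positions $i$ and $i+w$ are *$k$-linked* if a $k$-tight window starts in $(i,i+D]$.

No position $i$ is $k$-linked to both $i-w$ and $i+w$. Otherwise all positions of $[i-w+D,i]$ and $[i+D,i+w]$ would be $k$-active. Some window of length $w_x$ would then contain at least
$$\min\{w_x,2w-D\}-D>\gamma w_x$$
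such positions, contradicting the admissibility of $x'$.

At a live position $i$ that is $k$-linked to $i'$, James lets $f_k$ be the unit vector of $\{\sigma_i,\sigma_{i'}\}$. At any other live position, he uses the unit vector of $\{\sigma_i\}$.

If the window starting at $p$ is $k$-tight, each pair $i,i+w$ on the right of (4) is $k$-linked, so the sum vanishes. The state word is admissible, and Lemma 1 gives $C_{\rm win}=0$.

**An upper bound for every $M$.** James uses a fixed idle label at positions divisible by $w$, and independent uniform labels elsewhere. He takes independent uniform core bits, the sets $L=\{q_0\}$, the same groups, and singleton tokens. No window is tight, so this is admissible.

At all but $n/w$ positions, Bob sees independent copies of a channel of capacity $C^*$. Fano's inequality gives $C_{\rm win}\le C^*$. ∎

**Remark 2.** Modify the state distribution used to compute $C_{\rm list}$ by giving it the label $x'$. This yields a single-letter symmetrizing kernel whose state marginal lies in $\Lambda$ for every input distribution. The sufficient conditions of [1] therefore fail for all these channels, whether or not $M$ halts.

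## VII. Proof of Theorem 3

A power constraint supplies only one inequality for each window. We turn it into an equality by letting Alice test James's mean cost.

The control letters are *light*, *heavy* and *probe*, with input costs $0$, $1$ and $2$. Every four consecutive inputs may cost at most 2.

A *tag* is a certified state together with a serial number in $\mathbb Z_3$. Give the $N$ tags the distinct weights $\phi(\tau)\in\{5^0,\dots,5^{N-1}\}$, and put $B=5^N$. There are three kinds of state, corresponding to the control letters. Each has a *deviation* $d$.

- A heavy state is a tag $\tau$ with a sign $\zeta=\pm1$. Its certified state is that of $\tau$, and $d=\zeta\phi(\tau)$.
- A light state is a certified state $\sigma$ with two signed tags $(\tau,\zeta)$ and $(\tau',\zeta')$. We require that $\tau\ne\tau'$ and that the certified states of both tags are compatible with $\sigma$. Here $d=-\zeta\phi(\tau)-\zeta'\phi(\tau')$.
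- A probe state is a certified state, and $d=0$.

In all cases $|d|<B/2$. A state costs $B+d$, plus $2B$ if it is heavy. Every three consecutive states may cost at most $7B$. Thus a window with at most one heavy state is always allowed. A window with exactly two is allowed if and only if its deviations have sum at most zero.

The extra output bit equals 1 with probability $1/2+d(s)/B$ if the input is a probe. Otherwise it is a fair bit.

### A. Theorem 3: Achievability

Suppose that $M$ halts. We claim that $V_m$ is not symmetrizable. Suppose instead that $U$ satisfies (1).

Let $x^t$ have core letters $a^t$ and counters $j\bmod3$, with heavy letters at odd positions and light letters at even positions. This word is admissible. As in Lemma 2, a state word drawn from $U(\cdot|x^t)$ has label $x^t$ almost surely.

Now apply (1) to $x^t$ and a word that has a probe at position $j$ and is light elsewhere. On input $x^t$, the extra bit at $j$ is fair. Hence $\mathbb E\,d_j=0$ under $U(\cdot|x^t)$, for every $j$.

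For even $j$, the power constraint gives $d_{j-1}+d_j+d_{j+1}\le0$. This sum has mean zero, so it vanishes almost surely. Expansions in base 5 with digits in $\{-2,\dots,2\}$ are unique. The two distinct tags held at $j$ are therefore the tags at $j-1$ and $j+1$.

It follows that consecutive certified states are compatible. By Lemma 5(1), the core word is not in $\mathcal F$. So $U$ induces a symmetrizing kernel for the test channel, contradicting Lemma 2.

Alice and Bob emulate $V_m$ by following each block with three light letters. Apply Lemma 8 with $\mathcal B$ the set of light letters and $\rho=1$. This gives
$$C_{\rm win}\ge\log(|\mathcal X|/3)-1>\log|\mathcal X|-3.$$

### B. Theorem 3: Converse

Suppose that $M$ does not halt, and let $x'$ be admissible with $n\ge4$. James uses the label $x'$ and draws core states by Lemma 4.

No four consecutive positions contain three heavy letters. Call a window of length 3 *critical* if it contains two. Its third letter is then light. A light position lies in at most one critical window, since two such windows would put three heavy letters within four positions.

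**Certificates.** Form a graph by joining the light position of each critical window to its two heavy positions. A component without adjacent heavy positions is a path through consecutive positions. By Lemma 4, its ascending walks spell no forbidden word.

If $j$ and $j+1$ are both heavy, then none of $j-2,j-1,j+2,j+3$ is heavy. Their component is thus a subgraph of a 4-cycle on $\{j-1,j,j+1,j+2\}$. An ascending walk there has at most four vertices, because it cannot retrace an edge and $4\not\equiv0\pmod3$. Such a walk is too short to be forbidden.

Lemma 5(2) now supplies certified states $\sigma_i$ that are compatible along all edges.

**Tags.** At a heavy position $i$, James uses the tag $(\sigma_i,\,i\bmod3)$ with an independent uniform sign. At the light position of a critical window, he copies the two signed tags of its heavy positions. These tags are distinct because their serial numbers differ. At any other light position, he uses $(\sigma_i,0)$ and $(\sigma_i,1)$ with fresh uniform signs.

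The deviations sum to zero in every critical window, so the state word is admissible.

**Symmetry.** The output sets and core bits have a symmetric law by Lemma 4. It remains to consider the extra bits.

Given the certified states, each deviation is a linear form in the signs, and each sign affects positions within an interval of length at most four. In an admissible input $x$, any two probes are at distance at least four. The deviations at its probes therefore depend on disjoint sets of signs, so they are independent and have mean zero.

Hence all the extra bits are independent and fair, even given the core states. This proves (1), and Lemma 1 gives $C_{\rm win}=0$. ∎

## VIII. Proof of Proposition 1

Put $w=\max\{w_x,w_s\}$. For $k\ge w$, let $C_k$ be the randomized coding capacity of $V_k$. Admissible blocks of length $k$, separated by $w$ cheapest letters, form an admissible word for either party.

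If Alice uses such blocks, Fact 1 gives the lower bound below. For the upper bound, James uses independent blocks drawn from the minimax distribution of $V_k$, and we apply Fano's inequality. Thus
$$\frac{C_k}{k+w}\le C_{\rm ran}\le\frac{C_k+w\log|\mathcal X|}{k+w}.$$
Each $C_k$ is a finite-dimensional max-min of mutual information and can be computed to any precision. So $C_{\rm ran}$ is computable.

If every $V_k$ with $k\ge w$ is symmetrizable, Lemma 1 gives $C_{\rm win}=0$. Suppose instead that some such $V_k$ is not. Then neither is $V_{k'}$ for any $k'\ge k$. Indeed, a symmetrizing kernel for $V_{k'}$ would give one for $V_k$, by padding inputs with cheapest letters and discarding the added coordinates.

Fact 1 now gives $C_{\rm win}\ge C_{k'}/(k'+w)>0$. Letting $k'\to\infty$ yields $C_{\rm win}\ge C_{\rm ran}$, and the reverse inequality is immediate. ∎
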